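\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[left=3cm,top=2.7cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\W}{\mathrm{W}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
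\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\begin{document}

\title{Scheme-theoretic Torelli theorems for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the hyperplane arrangements, possibly with multiple
structure, that coincide with the scheme of unstable hyperplanes of their
Dolgachev sheaf. This answers a question of Faenzi, Matei and Vall\`es.
We also decide when the sheaf determines the arrangement. In
characteristic zero, for every non-degenerate finite scheme, this happens
exactly when the infinitesimal Torelli property holds.
\end{abstract}

\maketitle

\section*{Introduction}

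A union $D$ of $\ell$ hyperplanes of $\p^n$ is given by a set $Z$ of
$\ell$ points of the dual space $\p_n$. The Torelli problem asks whether
$Z$ can be read off the sheaf of forms with logarithmic poles along $D$.
For normal crossings the answer is positive unless $Z$ lies on a rational
normal curve. This is due to Dolgachev and Kapranov \cite{DK} for
$\ell\ge 2n+3$, and to Vall\`es \cite{V} for $\ell\ge n+3$. Vall\`es
recovers $Z$ as a locus of unstable hyperplanes; the scheme structure of
this locus was studied by Ancona and Ottaviani \cite{AO}.

Dolgachev \cite{D} posed the problem for arbitrary arrangements, using a
Steiner sheaf $\tilde\Omega_{\p^n}(\log D)$. Faenzi, Matei and Vall\`es
\cite{FMV} then attached a Steiner sheaf $\sF_Z$ to every non-degenerate
finite subscheme $Z\subset\p_n$. It is Dolgachev's sheaf when $Z$ is
reduced, and its scheme $\W(\sF_Z)$ of unstable hyperplanes always
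contains $Z$. Three properties should be distinguished:
\begin{itemize}
\item $Z$ is \emph{Torelli} if $\W(\sF_Z)=Z$ as sets;
\item $Z$ is \emph{scheme-theoretically Torelli} if $\W(\sF_Z)=Z$ as
schemes;
\item $\sF_Z$ \emph{determines} $Z$ if no other non-degenerate finite
subscheme $Z'\subset\p_n$ satisfies $\sF_{Z'}\cong\sF_Z$.
\end{itemize}

The first one is described in \cite{FMV} by means of
\emph{Kronecker--Weierstrass (KW) varieties}. These are the unions
\[
Y=C\cup L_1\cup\dots\cup L_s
\]
spanning $\p_n$, where $C$ is a rational normal curve of degree $d$ in
its span, $L_i$ is a linear space of dimension $1\le n_i\le n-1$ through
a point $p_i\in C$, and $d+n_1+\dots+n_s=n$. For $d>0$ the $p_i$ are
distinct. For $d=0$, $C$ is a single point, called \emph{distinguished}.
Suppose that $Z$ is set-theoretically non-degenerate. By
\cite[Theorem 1]{FMV}, $Z$ is Torelli exactly when each KW variety
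containing it has $d=0$ and has its distinguished point in $Z$.

Finding a criterion for the second property is left open in
\cite[Remark 2.4]{FMV}. The theorem just quoted does not decide the third
one either: of the first and third properties, neither implies the other
(Example \ref{planes}). Our first result settles both questions. For $Z$
contained in a KW variety $Y$, consider the scheme-theoretic union
\[
Z^Y=(Z\cap L_1)\cup\dots\cup(Z\cap L_s)\subset Z,
\]
which is empty for $s=0$.

\begin{main}\label{geometric}
Let $Z\subset\p_n$ be finite and set-theoretically non-degenerate.
\begin{enumerate}[i)]
\item The sheaf $\sF_Z$ determines $Z$ if and only if $Z^Y=Z$ for every
KW variety $Y$ containing $Z$.
\item The scheme $Z$ is scheme-theoretically Torelli if and only if every
KW variety $Y$ containing $Z$ has $d=0$, has its distinguished point in
$Z$, and satisfies $Z^Y=Z$.
\end{enumerate}
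Thus $Z$ is scheme-theoretically Torelli if and only if it is both
Torelli and determined by $\sF_Z$.
\end{main}

We also remove the hypothesis on the support of $Z$. Call \emph{KW matrix
centred at $y\in\p_n$} a $2\times n$ matrix of linear forms whose first
row defines $y$ and whose second row is not a multiple of the first. The
centres of the KW matrices whose $2\times2$ minors vanish on $Z$ form a
scheme $\Delta_Z$. It is the support of an explicit sheaf $\sK_Z$, which
depends only on the quadrics through $Z$ (Definition \ref{centres}). Put
\[
N_Z=\ker\bigl(\Hom(\cI_Z,\sO_Z)\to\Ext^1(\sF_Z,\sF_Z)\bigr),
\]
where the map is the differential of $Z\mapsto\sF_Z$ on the Hilbert
scheme.

\begin{main}\label{schematic}
For any non-degenerate finite subscheme $Z\subset\p_n$, the following
are equivalent:
\begin{enumerate}[i)]
\item $Z$ is scheme-theoretically Torelli;
\item $\Delta_Z$ is a subscheme of $Z$, and $N_Z=0$;
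\item $\sK_Z$ has finite length, equal to $\dim\End(\sF_Z)-1$.
\end{enumerate}
Moreover, one always has
$\dim N_Z=\length(\sK_Z\otimes\sO_Z)-\dim\End(\sF_Z)+1$.
\end{main}

\begin{main}\label{global}
Let $Z\subset\p_n$ be any non-degenerate finite subscheme. In
characteristic zero, $\sF_Z$ determines $Z$ if and only if $N_Z=0$. The
same holds in all characteristics if $Z$ is set-theoretically
non-degenerate or locally Gorenstein.

Whenever $N_Z\ne0$, the scheme $Z$ belongs to a non-constant flat family,
over an open subset of $\A^1$, all of whose members have sheaf isomorphic
to $\sF_Z$.
\end{main}

When $\sF_Z$ is simple, for instance stable, only the points of
$\Delta_Z$ matter (Corollary \ref{simple}). In general the scheme
structure is needed: every finite scheme occurs as $\Delta_Z$, and the
last assertion of Theorem \ref{geometric} is false without its hypothesis
(Example \ref{wild}). We do not know whether $N_Z=0$ suffices in the
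cases of positive characteristic that Theorem \ref{global} leaves out.

Our main tool is the module of maps, from polynomials to functions on
$Z$, that commute with the variables up to terms of degree at most one.
It governs unstable hyperplanes, isomorphisms and first-order
deformations at the same time. A commutator identity (Lemma
\ref{commutator}) lets us pass between the last two. From \cite{FMV} we
take the resolution of $\sF_Z$, the use of the Kronecker--Weierstrass
normal form, and the idea of computing $\sF_Z$ on a KW variety. Unstable
hyperplanes were also studied through multiplication maps by Lazarsfeld
and Sheridan \cite{LS}, who derive the normal crossing case from Green's
Strong Castelnuovo Lemma. That lemma was extended to arbitrary reduced
sets by Ghezzi \cite{G}.

\subsection{Structure of the paper}
Section \ref{sec-quasi} introduces the maps just mentioned. Theorem
\ref{schematic} is proved in Section \ref{sec-unstable} and Theorem
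\ref{global} in Section \ref{sec-global}. Section \ref{sec-KW} contains
the proof of Theorem \ref{geometric} and the examples.

\subsection{Notations}
The ground field $\kk$ is algebraically closed. We assume $n\ge2$, except
that $n=1$ is allowed in Sections \ref{sec-quasi} and \ref{sec-unstable}
and in the inductions of Section \ref{sec-KW}. We put
$V=\HH^0(\sO_{\p_n}(1))$, so that $\p^n$ is the space of lines in $V$.
The forms vanishing at $y\in\p_n$ make up a subspace $V_y$, the fibre of
a subbundle $\sV\subset V\otimes\sO_{\p_n}$. A subscheme $Z$ is
non-degenerate if no hyperplane contains it, and set-theoretically
non-degenerate if $Z_{\mathrm{red}}$ is non-degenerate. The support of a
coherent sheaf is the scheme defined by its annihilator. A star denotes
the $\kk$-linear dual.

\section{The Steiner sheaf and quasi-linear maps}\label{sec-quasi}

Let $Z$ be non-degenerate of length $\ell$. Choose an affine chart $\A^n$
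containing $Z$, with ring $S=\kk[t_1,\dots,t_n]$, and write $A=S/I$ for
the ring of $Z$. Then $V$ is the space of polynomials of degree at most
one, and $V\subset A$. The sign $\equiv$ means congruence modulo $V$.

By \cite[Proposition 1.2 and its proof]{FMV} there is a resolution
\begin{equation}\label{resolution}
0\to(A/V)^*\otimes\sO_{\p^n}(-1)\to(A/\kk)^*\otimes\sO_{\p^n}
\to\sF_Z\to0,
\end{equation}
whose matrix is the transpose of the multiplication
\begin{equation}\label{mult}
V\otimes A/\kk\to A/V,\qquad\text{that is,}\qquad
V\otimes\HH^1(\cI_Z)\to\HH^1(\cI_Z(1)).
\end{equation}
The reader may take this as the definition of $\sF_Z$, also in flat
families.

Morphisms of sheaves lift uniquely to these resolutions. So morphisms
$\sF_{Z'}\to\sF_Z$, where $Z'\subset\A^n$ has ring $A'$, correspond to
linear maps
\begin{equation}\label{alpha}
\alpha:A\to A',\qquad\alpha(1)\in\kk,\qquad
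\alpha(va)\equiv v\alpha(a)\quad(v\in V,\ a\in A),
\end{equation}
taken modulo maps with values in $\kk$. Isomorphisms are represented by
the bijections $\alpha$ of this kind with $\alpha(1)=1$. These satisfy
$\alpha(V)=V$.

\begin{dfn}
A $\kk$-linear map $\Phi:S\to A$ is \emph{quasi-linear} if
\[
\phi_h(v):=v\Phi(h)-\Phi(vh)\in V\qquad\text{for all }v\in V,\ h\in S.
\]
Its \emph{defect} is the map $\phi:S\to\End(V)$, $h\mapsto\phi_h$.
Quasi-linear maps form an $S$-module $Q$, with $(c\Phi)(h)=\Phi(ch)$.
\end{dfn}

The $S$-linear maps form a submodule $A\subset Q$, and $Q_0=S^*$ is
another submodule. Their sum is direct, since $\kk$ contains no non-zero
ideal of $A$.

Given any linear map $\phi:S\to\End(V)$ with $\phi_h(1)=0$ for all $h$,
define the following polynomials, for $v,w,v_i\in V$:
\begin{align*}
\rho_{v,w}(h)&=v\phi_h(w)+\phi_{wh}(v)-w\phi_h(v)-\phi_{vh}(w),\\
\Theta(v_1,\dots,v_j)&=\sum_{i=1}^j
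v_1\cdots v_{i-1}\,\phi_{v_{i+1}\cdots v_j}(v_i).
\end{align*}
The first is alternating in $v,w$ and vanishes for $v=1$.

\begin{lem}\label{primitive}
\begin{enumerate}[i)]
\item Exchanging $v_i$ and $v_{i+1}$ subtracts from $\Theta$ the
polynomial $v_1\cdots v_{i-1}\,\rho_{v_i,v_{i+1}}(v_{i+2}\cdots v_j)$.
\item If an ideal $J$ contains all the $\rho_{v,w}(h)$, then
$T(v_1\cdots v_j)=-\Theta(v_1,\dots,v_j)$ defines a linear map
$T:S\to S/J$ with $T(1)=0$ and $vT(h)-T(vh)=\phi_h(v)$.
\item If $\phi$ is the defect of $\Phi\in Q$, then $\rho_{v,w}(h)\in I$,
and $\Theta(v_1,\dots,v_j)=h\Phi(1)-\Phi(h)$ in $A$ for
$h=v_1\cdots v_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The exchange affects only the terms of index $i$ and $i+1$, which gives
i). Inserting $1$ among the $v_i$ does not change $\Theta$, so $T$ is
well defined. The remaining formulas follow from
\[
\Theta(v,v_1,\dots,v_j)=v\Theta(v_1,\dots,v_j)+\phi_{v_1\cdots v_j}(v).
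\]
Finally, in iii) we have $v\phi_h(w)+\phi_{wh}(v)=vw\Phi(h)-\Phi(vwh)$ in
$A$, and this is symmetric in $v,w$.
\end{proof}

Let $b:V\times V\to A/V$ be the product, and let
$\Sigma=\{c\in V\mid cV\subset V\}$ be its radical. Every linear map
$S\to\Sigma$ is quasi-linear.

\begin{lem}\label{commutator}
Let $\phi$ be the defect of $\Phi\in Q$. Each $\phi_a$ is self-adjoint
for $b$, and
\[
\Phi(c\,\rho_{v,w}(a))\equiv b(v,[\phi_a,\phi_c]w)
\qquad(a,c\in S,\ v,w\in V).
\]
\end{lem}

\begin{proof}
Self-adjointness follows from $\rho_{v,w}(a)\in I$. We have
\[
\Phi(vwc)\equiv v\Phi(wc)=vw\Phi(c)-v\phi_c(w).
\]
Apply this to each term of $\rho_{v,w}(a)$. As this quadric lies in $I$,
we get
\[
\Phi(c\,\rho_{v,w}(a))\equiv-b(v,\phi_c\phi_aw)+b(w,\phi_c\phi_av),
\]
and the last term equals $b(v,\phi_a\phi_cw)$.
\end{proof}

\begin{lem}\label{kernel}
An element $\theta\in\Hom_S(I,A)$ lies in $N_Z$ if and only if it extends
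to a quasi-linear map. For this it is enough that some $\Phi\in Q$
satisfy $\Phi(h)\equiv\theta(h)$ for all $h\in I$. In particular $N_Z$ is
an $A$-module.
\end{lem}

\begin{proof}
Let $A_\eps$ be the first-order deformation given by $\theta$, so that
$h=\eps\theta(h)$ in $A_\eps$ for $h\in I$. The induced deformation of
$\sF_Z$ is trivial if and only if there is a $\kk[\eps]$-linear map
$\alpha:A_\eps\to A[\eps]$ that reduces to the identity, fixes $1$, and
satisfies \eqref{alpha} modulo $V[\eps]$. On $S$, such a map has the form
$h\mapsto h+\eps\Phi(h)$, with $\Phi\in Q$ and $\Phi(1)=0$. This formula
descends to $A_\eps$ exactly when $\Phi_{|I}=\theta$. The condition
$\Phi(1)=0$ can always be achieved by subtracting an element of
$A\subset Q$.

If $\Phi-\theta$ maps $I$ to $V$, then
$v(\Phi-\theta)(h)\equiv(\Phi-\theta)(vh)\equiv0$ for $h\in I$. So it
maps $I$ to $\Sigma$. Extend it to a linear map $S\to\Sigma$, and
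subtract this map from $\Phi$.
\end{proof}

\section{The scheme of unstable hyperplanes}\label{sec-unstable}

Let $p,q$ be the projections of the point-hyperplane incidence variety to
$\p^n$ and $\p_n$. As in \cite[Definition 2.1]{FMV}, the scheme
$\W(\sF_Z)$ is the support of
\[
\sG_Z=R^{n-1}q_*\,p^*(\sF_Z(-n)).
\]

A KW matrix centred at $y$ amounts to a linear map $g:V_y\to V$ which is
not a multiple of the inclusion. Its minors are the quadrics
$vg(w)-wg(v)$, for $v,w\in V_y$.

\begin{dfn}\label{centres}
Restricting the minors to $Z$ gives a map of vector bundles
\[
\cHom(\sV,V\otimes\sO_{\p_n})/\sO_{\p_n}\to
\cHom\bigl(\wedge^2\sV,\HH^0(\sO_Z(2))\otimes\sO_{\p_n}\bigr).
\]
We write $\sK_Z$ for the cokernel of its transpose, and $\Delta_Z$ for
the support of $\sK_Z$.
\end{dfn}

Let $G$ and $K$ be the modules of sections of $\sG_Z$ and $\sK_Z$ over
$\A^n$.

\begin{prop}\label{duals}
We have $G^*\cong Q/Q_0$ and $K^*\cong Q/(A\oplus Q_0)$ as $S$-modules.
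Hence $Z\subset\W(\sF_Z)$ as schemes, and $\W(\sF_Z)=Z\cup\Delta_Z$ as
sets. Moreover, $\W(\sF_Z)\cap\A^n=Z$ as schemes if and only if
$\Phi(I)\subset\kk$ for all $\Phi\in Q$. In that case $\Sigma=\kk$.
\end{prop}

\begin{proof}
The incidence variety is the bundle of lines in $\sV$. Over $\A^n$, the
bundle $\sV$ is free on the elements $t_i\otimes1-1\otimes t_i$. There,
by relative duality, the right exact functor $R^{n-1}q_*p^*$ sends
$\sO(-n)$ to $\sO$ and $\sO(-n-1)$ to $\sV$, and turns multiplication by
an element of $V^*$ into contraction. By \eqref{resolution}, $\sG_Z$ is
thus the cokernel over $\A^n$ of
$(A/V)^*\otimes\sV\to(A/\kk)^*\otimes\sO$. So $G^*$ consists of the maps
$\Phi:S\to A/\kk$ with $t_i\Phi(h)\equiv\Phi(t_ih)$. This is $Q/Q_0$.

Likewise, $K^*$ is the kernel of the map of Definition \ref{centres}
tensored with $S^*$. An element of the source is represented by $n$
linear maps $S\to V$, which we write $h\mapsto\phi_h(t_i)$, putting
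$\phi_h(1)=0$. It lies in the kernel when $\rho_{t_i,t_j}(h)\in I$ for
all $i,j,h$. By Lemma \ref{primitive}, this says that $\phi$ is the
defect of an element of $Q$, which is unique modulo $A$. The multiples of
the inclusion are the defects of the elements of $Q_0$.

We obtain an exact sequence $0\to A\to G^*\to K^*\to0$. A module and its
dual have the same annihilator, and the charts containing $Z$ cover
$\p_n$. This gives the assertions on $\W(\sF_Z)$. The last one holds
because $Q$ contains all linear maps $S\to\Sigma$.
\end{proof}

The set-theoretic equality above is also contained in
\cite[Lemmas 2.8 and 2.9]{FMV}.

\begin{prop}\label{sequence}
There is an exact sequence
\[
0\to\End(\sF_Z)/\kk\to(K/IK)^*\to N_Z\to0,
\]
in which the surjection is $S$-linear.
\end{prop}

\begin{proof}
The middle term consists of the classes of those $\Phi\in Q$ for which
$I\Phi\subset A\oplus Q_0$. For $h\in I$, let $\theta(h)$ be the
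component of $h\Phi$ in $A$. Then $\theta$ is $S$-linear and depends only
on the class of $\Phi$. Evaluating $h\Phi$ at $1$ gives
$\Phi(h)\equiv\theta(h)$. By Lemma \ref{kernel}, the map
$\Phi\mapsto\theta$ has image $N_Z$.

Its kernel consists of the classes with $\Phi(I)\subset\kk$. Modulo
$A\oplus Q_0$ we may then assume $\Phi(I)=0$ and $\Phi(1)\in\kk$. By
\eqref{alpha}, such maps represent the endomorphisms of $\sF_Z$. Those
lying in $A\oplus Q_0$ represent the scalars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schematic}]
Proposition \ref{sequence} gives the formula for $\dim N_Z$. So
\[
\length\sK_Z\ \ge\ \length(\sK_Z\otimes\sO_Z)\ \ge\ \dim\End(\sF_Z)-1.
\]
The first inequality is an equality when $\Delta_Z\subset Z$, and only
then. The second is an equality exactly when $N_Z=0$. Thus ii) and iii)
are equivalent.

Under either i) or ii), the schemes $\W(\sF_Z)$ and $\Delta_Z$ lie in
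$\A^n$. By Proposition \ref{duals}, condition i) then reads
$IQ\subset Q_0$, while $\Delta_Z\subset Z$ reads
$IQ\subset A\oplus Q_0$. Given the latter inclusion, the previous proof
shows that $N_Z=0$ if and only if all the components in $A$ vanish.
\end{proof}

\begin{rmk}
One may instead view unstable hyperplanes as a degeneracy locus, in the
spirit of \cite{AO}, and use the Fitting ideal of $\sG_Z$. For $Z$
locally Gorenstein, this ideal is $\cI_Z$ if and only if
$\Delta_Z=\emptyset$. Indeed, if it is $\cI_Z$, then $G$ is an $A$-module
surjecting onto $A^*\cong A$. So $G\cong A\oplus K$ and
$I=I\cdot\mathrm{Fitt}(K)$, which forces $K=0$. The converse is clear.
\end{rmk}

\section{Infinitesimal and global Torelli properties}\label{sec-global}

In this section we prove Theorem \ref{global}. We begin with the
construction of the families.

\subsection{Integrating a first-order deformation}

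\begin{prop}\label{family}
If $N_Z\ne0$, then $Z$ moves in a non-constant flat family over an open
subset of $\A^1$, along which the isomorphism class of $\sF_Z$ is
constant.
\end{prop}

\begin{proof}
Suppose first that $V$ contains a non-zero ideal of $A$. Then there are
$z\in Z$ and $0\ne\sigma\in V$ with $\fm_z\sigma\subset I$, so that
$I^-=I\oplus\kk\sigma$ is an ideal. Any ideal $I'$ with
$I^-=I'\oplus\kk\sigma$ defines a non-degenerate scheme $Z'$. Its map
\eqref{mult} is the direct sum of the zero map on $V\otimes\kk\sigma$
and of
\[
V\otimes S/(I^-+\kk)\to S/(I^-+V).
\]
Hence $\sF_{Z'}\cong\sF_Z$. If $z$ is a reduced point of $Z$, we obtain a
family of such ideals by moving $z$ on a line. Otherwise
$\dim I^-/\fm_zI^-\ge n\ge2$, and we move the hyperplane $I/\fm_zI^-$ of
this space in a pencil.

Now suppose that $V$ contains no non-zero ideal. Choose $z\in Z$ and
$0\ne\theta\in N_Z$ with $\fm_z\theta=0$. Then $\theta(I)\cap V=0$.
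Extend $\theta$ to $\Phi\in Q$ with $\Phi(1)=0$. The defect $\phi$ of
$\Phi$ vanishes on $I$. Put $B=\Phi_{|V}=-\phi_1$. For $c\in\fm_z$, Lemma
\ref{commutator} gives
\[
b(v,[\phi_1,\phi_c]w)\equiv c\,\theta(\rho_{v,w}(1))=0.
\]
As $S=\kk\oplus\fm_z$, every $\phi_c$ belongs to
\[
\mathcal B=\{\chi\in\End(V)\mid\chi\text{ is self-adjoint for }b,\
[B,\chi]V\subset\Sigma\}.
\]
This space is stable under $\chi\mapsto B\chi$. Indeed
$b(v,B\chi w)=b(\chi Bv,w)=b(B\chi v,w)$, and $B$ preserves $\Sigma$
because it is self-adjoint.

For $\chi\in\mathcal B$, let $r_{v,w}(\chi)$ be the unique element of $I$
that differs from $v\chi(w)-w\chi(v)$ by an element of $V$. These
quadrics generate an ideal $J\subset I$, which contains
$\rho_{v,w}(c)=r_{v,w}(\phi_c)$. Put $R=S/J$. By Lemma \ref{primitive},
$\Phi$ lifts to a map $T:S\to R$ with defect $\phi$ and $T(1)=0$. This
map is $S$-linear on $I$. In $R$ we have $T(vw)\equiv vB(w)$, hence
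\[
T(r_{v,w}(\chi))\equiv r_{v,w}(B\chi)=0.
\]
So $T(r_{v,w}(\chi))$ lies in $V$. Its image in $A$ lies in
$\theta(I)\cap V=0$. Therefore $T(J)=0$, and $T$ is an endomorphism of
the vector space $R$.

By the formula for $\Theta$, the map $T$ preserves the filtration of $R$
by degree. For $j\ge2$ it sends $v_1\cdots v_j$ to
$v_1\cdots v_{j-1}B(v_j)$, up to terms of degree less than $j$. So the
characteristic polynomial of $B$, evaluated at $T$, is locally nilpotent.
It follows that $1+\xi T$ is invertible over the ring
$\kk[\xi,\det(1+\xi B)^{-1}]$.

Since $T$ is $S$-linear on $I/J$, the subspaces $(1+\xi T)(I/J)$ are
ideals of $R$. The quotients $A_\xi$ form a flat family, and $1+\xi T$
induces bijections $A\to A_\xi$ that fix $1$, map $V$ onto $V$, and
satisfy \eqref{alpha}. So the members are non-degenerate and have
isomorphic sheaves. For $\xi\ne0$ the image of $(1+\xi T)(I/J)$ in $A$ is
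$\theta(I)\ne0$, so the family is not constant.
\end{proof}

\subsection{Tensors with values in the socle}\label{sub-socle}

Throughout this subsection we assume $N_Z=0$. Then \emph{$V$ contains no
non-zero ideal of $A$}. Otherwise it would contain a simple ideal, and a
non-zero homomorphism from $I$ to that ideal would lie in $N_Z$ by Lemma
\ref{kernel}.

Fix $z\in Z$ and take it as the origin. Let $\fm\subset S$ be its ideal,
$S_j$ the space of forms of degree $j$, and $\fs\subset A$ the
annihilator of $\fm$. Since $\fs\cap V=0$, we also regard $\fs$ as a
subspace of $A/V$.

Let $\bar Q$ be the module of maps $S\to A/V$ induced by elements of $Q$.
A linear map $\Psi:S\to A/V$ lies in $\bar Q$ if and only if, for each
monomial $h$, there is $a\in A$ such that
\begin{equation}\label{lift}
\Psi(vh)\equiv va\qquad\text{for all }v\in V.
\end{equation}
Indeed, $h\mapsto a$ then defines a quasi-linear lift.

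\begin{dfn}
A multilinear map $(S_1)^j\to\fs\subset A/V$ is an \emph{admissible
tensor} of degree $j$ if, whenever all variables but one are fixed, it
has the form $v\mapsto b(v,c)$ for some $c\in V$.
\end{dfn}

Admissible tensors of degree $j$ form a vector space, stable under
permutation of the variables. Since $S_1\fs=0$, criterion \eqref{lift}
shows that a linear map $S\to\fs$ lies in $\bar Q$ if and only if its
restriction to each $S_j$ is admissible. In particular a symmetric
admissible tensor of degree $j$, viewed as a map on $S_j$ and extended by
zero in the other degrees, is an element of $\bar Q$.

\begin{lem}\label{socle}
If $\Psi\in\bar Q$ and $\Psi(I)\subset\fs$, then $\Psi(I)=0$. Symmetric
admissible tensors of degree at least $\ell$ vanish.
\end{lem}

\begin{proof}
Assume first that $\Psi(\fm^jI)=0$ for some $j$, and take $j$ minimal.
If $j>0$, choose $c\in\fm^{j-1}$ with $\Psi(cI)\ne0$. Then
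$h\mapsto\Psi(ch)$ is a non-zero map $I/\fm I\to\fs$. It lies in $N_Z$ by
Lemma \ref{kernel}, a contradiction. So $\Psi(I)=0$.

This applies to a symmetric admissible tensor of degree $j$. If
$j\ge\ell$, then $S_j\subset I+\fm^{j+1}$, so the tensor is zero.

In general, for $h\in I$ the map $h\Psi\in\bar Q$ takes values in $\fs$.
By what we just proved, it vanishes on $\fm^\ell$. Hence
$\Psi(\fm^\ell I)=0$, and the first case applies.
\end{proof}

The next lemma is needed only in positive characteristic.

\begin{lem}\label{alternating}
If $Z$ is Gorenstein at $z$, or set-theoretically non-degenerate, then
every alternating admissible tensor $\kappa$ of degree $2$ is zero.
\end{lem}

\begin{proof}
Suppose $\dim\fs=1$. The $\ell$-th tensor power of an admissible linear
form is then symmetric and admissible. So the form is zero by Lemma
\ref{socle}, and $\kappa=0$.

It remains to treat the case where $\fs$ consists of nilpotents and $V$
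injects into the ring of functions on $Z_{\mathrm{red}}$. Put
$\fr=\{c\in S_1\mid cV\subset V+\fs\}$. We have
$\fr\cdot\fr\subset\fr+\fs$, so the image of $\fr$ in that ring is closed
under products. Therefore $\fr$ has a basis $(c_i)$ restricting to
orthogonal idempotents. For $v\in S_1$ write
\[
c_iv=\pi_i(v)+\delta_i(v),\qquad\pi_i(v)\in S_1,\quad\delta_i(v)\in\fs.
\]
Restriction to $Z_{\mathrm{red}}$ shows that the $\pi_i$ are orthogonal
projectors and that $c_i(c_i-1)\in\fs$. As $c_i-1$ is a unit at $z$, the
germ of $c_i$ at $z$ lies in $\fs$, and that of $c_iv$ is zero. So
$-\delta_i(v)$ is the germ of $\pi_i(v)$. In particular
$\delta_i\pi_i=\delta_i$, and $\delta_i\pi_j=0$ for $j\ne i$.

The sum of the spaces $\delta_i(S_1)$ is direct. Indeed, if
$\sum\delta_i(v_i)=0$, then $v=\sum\pi_i(v_i)$ has zero germ at $z$, so
$v\in I+\fm^2$. Lemma \ref{socle}, applied to the admissible tensor
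$\delta_i$, gives $0=\delta_i(v)=\delta_i(v_i)$.

Now $\kappa(v,w)=\sum\lambda_i(w)\delta_i(v)$ for some linear forms
$\lambda_i$. From $\kappa(v,v)=0$ we get $\lambda_i(v)\delta_i(v)=0$ for
all $i$ and $v$. Hence for each $i$ either $\lambda_i=0$ or $\delta_i=0$.
\end{proof}

\subsection{Recovering the scheme}

\begin{prop}\label{recover}
Assume $N_Z=0$. If $\kk$ has characteristic zero, or if $Z$ is locally
Gorenstein or set-theoretically non-degenerate, then $\sF_Z$ determines
$Z$.
\end{prop}

\begin{proof}
Suppose that $\sF_{Z'}\cong\sF_Z$ with $Z'\ne Z$. Take a chart containing
both schemes, write $A'=S/I'$, and choose a bijection $\alpha$ as in
\eqref{alpha} with $\alpha(1)=1$. The lengths agree, so $I'A\ne0$. We can
therefore choose $z\in Z$ and $f\in A$ such that, in the notation of
\S\ref{sub-socle},
\begin{equation}\label{choice}
0\ne fI'\subset\fs.
\end{equation}

Put $\tau=\alpha_{|V}$, and identify $A'/V$ with $A/V$ through $\alpha$.
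The product of $A'$ gives a second symmetric map
\[
b':V\times V\to A/V,\qquad b'(v,w)=b(v,\tau^{-1}w).
\]
The composition $S\to A\to A'$ is quasi-linear for $Z'$. Its defect
$\psi$ factors through $A$, and the corresponding quadrics
$\rho_{v,w}(a)$ lie in $I'$. Let $o_{v,w}(a)$ be their images in $A$.
Lemma \ref{commutator} for $Z'$ gives
\begin{equation}\label{skew}
c\,o_{v,w}(a)\equiv b(v,\tau^{-1}[\psi_a,\psi_c]w)
\equiv-a\,o_{v,w}(c)\qquad(a,c\in A).
\end{equation}
By \eqref{choice} we have $f\,o_{v,w}(c)\in\fs$. Recalling that $V$
contains no non-zero ideal, we deduce
\begin{equation}\label{small}
o_{v,w}(f\fm)=0,\qquad A\,o_{v,w}(f)\subset V+\fs.
\end{equation}

For $c\in S$, let $\Theta_c$ be the expression $\Theta$ of Section
\ref{sec-quasi} attached to the map $h\mapsto\psi_{fch}$. We need two
claims.

\begin{claim}\label{transport}
Let $M$ be $V$ or $V+\fs$. Then $fI'\subset M$ if and only if, for every
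$c\in S$, there is a linear map $\lambda_c:A/V\to A/M$ sending each
product $v_1\cdots v_j$ to $\Theta_c(v_1,\dots,v_j)$.
\end{claim}

\begin{claim}\label{vanish}
We have $o_{v,w}(f)=0$ for all $v,w\in V$.
\end{claim}

Grant these for the moment. By Claim \ref{vanish} and \eqref{small}, the
quadrics attached to $h\mapsto\psi_{fch}$ lie in $I$. By Lemma
\ref{primitive}, $-\Theta_c$ then defines a quasi-linear map $S\to A$.
Its defect vanishes on $I$, so its restriction to $I$ is $S$-linear and
belongs to $N_Z=0$. It also maps $V$ to $V$. Claim \ref{transport} now
shows that the ideal $fI'$ lies in $V$. So it is zero, which contradicts
\eqref{choice}.
\end{proof}

\begin{proof}[Proof of Claim \ref{transport}]
We have the recursion
\[
\Theta_c(v_1,\dots,v_j,v)=\Theta_{cv}(v_1,\dots,v_j)
+v_1\cdots v_j\,\psi_{fc}(v).
\]
By induction on $j$, maps $\lambda_c:A/V\to A/M$ have the required
property if and only if
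\[
\lambda_c(va)=\lambda_{cv}(a)+\psi_{fc}(v)\,a
\qquad(c\in S,\ v\in V,\ a\in A).
\]
These equations involve only the multiplication \eqref{mult}, which
$\alpha$ preserves. So such maps exist for $(A,M)$ if and only if they
exist for $(A',\alpha(M))$. In $A'$, Lemma \ref{primitive} gives
\[
\Theta_c(v_1,\dots,v_j)=h\alpha(fc)-\alpha(fch),\qquad h=v_1\cdots v_j.
\]
Modulo $\alpha(M)$, this vanishes for $h\in V$. It vanishes for all
$h\in I'$ and $c\in S$ exactly when $fI'\subset M$.
\end{proof}

\begin{proof}[Proof of Claim \ref{vanish}]
It suffices to show that $c\,o_{v,w}(f)\equiv0$ for all $c\in A$ and
$v,w\in S_1$. By \eqref{skew} and \eqref{small}, for fixed $c$ this is an
alternating admissible tensor. In view of Lemma \ref{alternating}, we may
thus assume that $\kk$ has characteristic zero.

View $\Theta_1$ as a collection of multilinear maps $(S_1)^j\to A/V$. By
Lemma \ref{primitive} and \eqref{small}, exchanging two adjacent
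variables has no effect unless they are the last two. In that case the
difference is
\[
v_1\cdots v_{j-2}\,o_{v_{j-1},v_j}(f).
\]
This tensor is admissible: use \eqref{small} for the first $j-2$
variables and \eqref{skew} for the last two. So $\Theta_1$ differs by an
admissible tensor from each of its permutations, and hence from their
average. These averages, for all $j$, define a linear map
$\Psi:S\to A/V$ vanishing on $V$.

We check that $\Psi\in\bar Q$. Given a monomial $h=v_1\cdots v_j$, let
$a\in A$ be the class of $\Theta_1(v_1,\dots,v_j)$. There are $a_0\in\fs$
and $a_1\in V$ such that
\[
\Psi(h)\equiv a+a_0,\qquad\Psi(vh)\equiv v(a+a_1)\quad(v\in S_1).
\]
So $a+a_0+a_1$ satisfies \eqref{lift}. Claim \ref{transport} for
$M=V+\fs$ gives $\Psi(I)\subset\fs$, and then $\Psi(I)=0$ by Lemma
\ref{socle}. Thus $\Psi$ induces an endomorphism $\mu$ of $A/V$. In
degree two this reads
\[
\mu b(v,w)=\tfrac12\bigl(b(v,\psi_fw)+b(w,\psi_fv)\bigr).
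\]
Consequently
\[
\eta(v,w):=b(v,\psi_fw)-\mu b(v,w)\equiv\tfrac12\,o_{v,w}(f)
\]
is alternating and admissible. Here and below, all bilinear maps vanish
when one argument is $1$, so we may work on $V$ or on $S_1$.

Since $\psi_f$ is self-adjoint for $b'$, the map
\[
\eta(\tau^{-1}v,w)=b'(v,\psi_fw)-\mu b'(v,w)
\]
is symmetric. It satisfies the admissibility condition in $w$, hence also
in $v$. The corresponding element of $\bar Q$ vanishes on $V$, and on $I$
by Lemma \ref{socle}. So $\eta(\tau^{-1}v,w)=\mu'b(v,w)$ for some linear
map $\mu'$. But then
\[
\eta(v,w)=\mu'b(\tau v,w)=\mu'b'(\tau v,\tau w)
\]
is symmetric as well as alternating. Hence $\eta=0$, that is,
$b'(v,\psi_fw)=\mu b'(v,w)$. For every $c\in A$ we conclude that
\[
b'(v,\psi_f\psi_cw)=\mu b'(v,\psi_cw)=\mu b'(\psi_cv,w)
=b'(\psi_cv,\psi_fw)=b'(v,\psi_c\psi_fw).
\]
By \eqref{skew}, this means $c\,o_{v,w}(f)\equiv0$.
\end{proof}

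Propositions \ref{family} and \ref{recover} prove Theorem \ref{global}.
Together with Theorem \ref{schematic}, it has the following consequence.

\begin{corol}\label{simple}
Let $Z$ be a non-degenerate finite scheme such that $\sF_Z$ is simple.
\begin{enumerate}[i)]
\item $Z$ is scheme-theoretically Torelli if and only if it lies in the
rank-one locus of no KW matrix.
\item In characteristic zero, $\sF_Z$ determines $Z$ if and only if $Z$
lies in the rank-one locus of no KW matrix centred at a point of $Z$.
\end{enumerate}
\end{corol}

\section{Arrangements on Kronecker--Weierstrass varieties}\label{sec-KW}

Until the examples, $Z$ is set-theoretically non-degenerate. In other
words, $V$ contains no non-zero nilpotent element of $A$.

\subsection{Centres and deformations}

The first lemma is a version of \cite[Lemma 2.10]{FMV}. We include the
proof because we need it also for centres lying in $Z$.

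\begin{lem}\label{normalform}
A point $y$ lies in $\Delta_Z$ if and only if $Z$ is contained in a KW
variety such that either $d=0$ and $y$ is the distinguished point, or
$d>0$ and $y\in C\setminus\bigcup L_i$.
\end{lem}

\begin{proof}
Let $g:V_y\to V$ be a KW matrix whose minors vanish on $Z$. Apply the
Kronecker--Weierstrass normal form \cite[Chapter 19]{BCS} to the pencil
spanned by $g$ and the inclusion. For some $d\ge0$ we get
\[
V=\langle x_0,\dots,x_d\rangle\oplus U,\quad
V_y=\langle x_0,\dots,x_{d-1}\rangle\oplus U,\quad
g(x_j)=x_{j+1},\quad g(U)\subset U.
\]
If $gv=\lambda v$ and $gw=\lambda w+v$, then $v^2$ is a minor, so $v=0$.
Thus $U$ is a sum of eigenspaces $U_1,\dots,U_s$, with distinct
eigenvalues $\lambda_i$. For $d=0$ we have $s\ge2$, as $g$ is not scalar.

The ideal of minors is generated by the equations of the rational normal
curve in the $x_j$, by the $U_i(x_{j+1}-\lambda_ix_j)$, and by the
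$U_iU_j$ for $i\ne j$. Its zero set is a KW variety $Y$, with
$\dim L_i=\dim U_i$. For $d>0$, the points $p_i$ and $y$ have parameters
$\lambda_i$ and $\infty$ on $C$. For $d=0$ they all coincide. Modulo the
minors, the forms of degree $e$ are spanned by $de+1$ monomials in the
$x_j$ and by the spaces $x_0^{e-j}\Sym^jU_i$ with $j\ge1$. These are
independent on $Y$. So the minors generate the ideal of $Y$, and
$Z\subset Y$.

Conversely, any pair $(Y,y)$ as in the statement takes this form in
suitable coordinates.
\end{proof}

\begin{lem}\label{moves}
If $Z$ lies in a KW variety $Y$ and $Z^Y\ne Z$, then $N_Z\ne0$.
\end{lem}

\begin{proof}
Put $\cJ=\cI_{Z/Y}$. As in \cite[Claim 3.3]{FMV}, the sequence
\[
0\to\textstyle\bigoplus_i\cI_{p_i/L_i}\to\sO_Y\to\sO_C\to0
\]
gives $\HH^0(\sO_Y)=\kk$, $\HH^0(\sO_Y(1))=V$ and
$\HH^1(\sO_Y)=\HH^1(\sO_Y(1))=0$. So \eqref{mult} is the map
$V\otimes\HH^1(\cJ)\to\HH^1(\cJ(1))$, and likewise for deformations of
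$Z$ inside $Y$. A homomorphism $u:\cJ\to\sO_Y$ gives such a deformation,
with ideal $(1-\eps u)\cJ[\eps]\cong\cJ[\eps]$. It therefore defines an
element of $N_Z$, which is non-zero if $u(\cJ)\not\subset\cJ$.

Let $z$ be a point where $Z^Y$ and $Z$ differ. It lies on $C$. If
$z=p_i$, then the ideal of $z$ in $Y$ has $\cI_{z/L_i}$ as a direct
summand, and the projector onto this summand restricts to a map
$\cJ\to\sO_Y$. We are done unless all these projectors preserve $\cJ$.

If they do, then near $z$ the scheme $Z$ is the union of $Z\cap C$ and
$Z^Y$. It follows that $d>0$, and that $Z\cap C$ has length at least $2$
at $z$ if $z$ is one of the $p_i$. Take a rational function on $C$ whose
only pole is a simple pole at $z$. Extend it to each $L_i$ by a constant:
its value at $p_i$ if $p_i\ne z$, and zero otherwise. Multiplication by
this function maps $\cJ$ into $\sO_Y$, but not into $\cJ$.
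\end{proof}

\subsection{Splitting at a distinguished point}

Suppose that $Z$ lies in a KW variety $Y$ with $d=0$, that its
distinguished point $y$ lies in $Z$, and that $Z^Y=Z$. We then say that
$Z$ \emph{splits at $y$}. Replacing $L_2,\dots,L_s$ by their span, we may
assume $s=2$. Each $Z_j=Z\cap L_j$ is set-theoretically non-degenerate in
$L_j$.

Take $y$ as the origin. Let $U_1$ and $U_2$ be the spaces of linear forms
vanishing on $L_2$ and $L_1$ respectively. Put $V_j=\kk\oplus U_j$, and
write the ring of $Z_j$ as $A_j=\Sym(U_j)/I_j=\kk\oplus\fm_j$. Then
\[
I=I_1\oplus I_2\oplus(U_1U_2),\qquad
A=\kk\oplus\fm_1\oplus\fm_2,\qquad\fm_1\fm_2=0.
\]
Let $\pi_j:A\to A_j$ be the restriction. For $\Phi\in Q$, the map
$\pi_j\Phi$ on $\Sym(U_j)$ is quasi-linear for $Z_j$. Since $\pi_1$ kills
$U_2$ and $\pi_2$ kills $U_1$, we also have
\begin{equation}\label{cross}
\pi_1\Phi(U_2S)\subset V_1,\qquad\pi_2\Phi(U_1S)\subset V_2.
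\end{equation}

\begin{lem}\label{extend}
Let $Y_1\subset L_1$ be a KW variety containing $Z_1$. There is a KW
variety $Y'\subset\p_n$ containing $Z$, with the same $C$, such that the
ideal of $Z^{Y'}$ in $A$ equals the ideal of $Z_1^{Y_1}\cup\{y\}$ in
$A_1$, both being viewed inside $\fm_1$.
\end{lem}

\begin{proof}
If none of the linear spaces of $Y_1$ contains $y$, add $L_2$ to them.
The ideal of $Z\cap L_2$ in $A$ is $\fm_1$. Otherwise choose one of them,
say $M$, containing $y$, and replace it by the span $M'$ of $M$ and
$L_2$. The equations of $M'$ lie in $U_1$, so the ideal of $Z\cap M'$ in
$A$ is the ideal of $Z_1\cap M$ in $A_1$, which lies in $\fm_1$. In both
cases, the ideal cut by any other linear space is the preimage under
$\pi_1$ of the ideal it cuts in $A_1$. Intersecting these ideals gives
the result.
\end{proof}

\begin{prop}\label{detect}
Let $z\in Z$ and $0\ne\theta\in N_Z$ satisfy $\fm_z\theta=0$. Then $Z$
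lies in a KW variety $Y$ such that $Z^Y$ and $Z$ differ at $z$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ take $Y=C=\p_1$. Let $n\ge2$.

Suppose that $\theta(I)$ contains a non-zero element of $V$. This element
is killed by $\fm_z$ and is not nilpotent. So $z$ is a reduced point, and
the rest of $Z$ lies in a hyperplane missing $z$. Take for $Y$ the union
of this hyperplane and a line $C$ through $z$. From now on we assume
$\theta(I)\cap V=0$.

By Proposition \ref{sequence} we have $z\in\Delta_Z$. The variety given
by Lemma \ref{normalform} has the required property unless $Z$ splits at
$z$, so assume that it does. Extend $\theta$ to $\Phi\in Q$. By
\eqref{cross}, $\theta$ maps $(U_1U_2)$ into $V$, hence to zero. After
renumbering, there is $h\in I_1$ with $\theta(h)\ne0$. Note that
$\pi_2\theta(h)\in V_2$. Also, $\theta_1=\pi_1\theta_{|I_1}$ belongs to
$N_{Z_1}$ and is killed by the ideal of $z$.

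\emph{Case 1: $Z$ is not reduced at $z$.} Then $\theta(h)$ is nilpotent,
so $\pi_2\theta(h)=0$. Hence $\theta_1(h)$ is a non-zero nilpotent, and
$Z_1$ is not reduced at $z$. Induction gives $Y_1$ such that $Z_1^{Y_1}$
differs from $Z_1$ at $z$. So does $Z_1^{Y_1}\cup\{z\}$, because $Z_1$ is
not reduced there. Now apply Lemma \ref{extend}.

\emph{Case 2: $Z$ is reduced at $z$.} Then $\theta(h)$ is a non-zero
multiple of the characteristic function of $z$. So $\theta_1\ne0$, and
$\pi_2\theta(h)$ defines a hyperplane $H\subset L_2$ containing
$Z_2\setminus\{z\}$ and missing $z$. Induction gives $Y_1$ whose linear
spaces miss $z$; in particular $d>0$. Add to $Y_1$ the span of $H$ and a
general point of $C$. This is a KW variety containing $Z$ whose linear
spaces miss $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
A non-zero $A$-module has a non-zero element killed by some $\fm_z$. So
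Lemma \ref{moves} and Proposition \ref{detect} show that $N_Z=0$ if and
only if $Z^Y=Z$ for every KW variety $Y\supset Z$. Part i) now follows
from Theorem \ref{global}.

The condition in ii) is necessary by Theorem \ref{schematic} and Lemmas
\ref{normalform} and \ref{moves}. We prove that it is sufficient by
induction on $n$. For $n=1$ it is never satisfied. If it holds, then
$\Delta_Z\subset Z$ as sets, so by Proposition \ref{duals} we have to
show that $\Phi(I)\subset\kk$ for all $\Phi\in Q$. This is clear if
$\Delta_Z$ is empty, as then $Q=A\oplus Q_0$.

Otherwise $Z$ splits at some point. By Lemma \ref{extend}, the schemes
$Z_1$ and $Z_2$ inherit the condition, so they are scheme-theoretically
Torelli. By Proposition \ref{duals}, $\pi_1\Phi(I_1)\subset\kk$, and the
space $\Sigma$ attached to $Z_1$ is $\kk$. For $h\in U_2S$ and
$v\in V_1$, quasi-linearity and \eqref{cross} give
$v\,\pi_1\Phi(h)\in V_1$. Hence $\pi_1\Phi(h)\in\kk$. As
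$I\subset I_1+U_2S$, we get $\pi_1\Phi(I)\subset\kk$. The same holds for
$\pi_2$, so $\Phi(I)\subset\kk$.

Finally, $Z$ is Torelli exactly when $\Delta_Z\subset Z$ as sets. So the
last assertion follows from i), ii) and Lemma \ref{normalform}.
\end{proof}

\subsection{Examples}

\begin{eg}\label{planes}
As in \cite[Example 3.7]{FMV}, take two planes $L_1,L_2\subset\p_4$
meeting at one point $y$. Let $Z_0$ consist of six points of each
$L_i\setminus\{y\}$, not lying on a conic. Every quadric through $Z_0$
contains both planes. Since KW varieties are cut out by quadrics,
$L_1\cup L_2$ is the only one containing $Z_0$. Theorem \ref{geometric}
gives the following.
\begin{enumerate}[1)]
\item The arrangement $Z_0$ is not Torelli, yet its sheaf determines it.
\item The arrangement $Z_0\cup\{y\}$ is scheme-theoretically Torelli.
\item Add to $Z_0$ a scheme of length two supported at $y$ and lying in
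neither plane. The result is Torelli, but its sheaf does not determine
it.
\end{enumerate}
\end{eg}

\begin{eg}\label{wild}
Let $X\subset\A^m$ be any finite scheme, with $m\ge2$, and let $M$ be its
ring. Choose a finite set $Z_0\subset\A^m$ that contains
$X_{\mathrm{red}}$ and lies on no quadric. Write $R$, $V_0$, $A_0$ for
the objects $S$, $V$, $A$ attached to $Z_0$. We have
$\Delta_{Z_0}=\emptyset$, and in particular only constants multiply $V_0$
into itself.

Make $\tilde A=A_0\oplus(A_0\otimes_\kk M)$ into a ring by declaring the
second summand to have square zero. Put
\[
V_1=\ker(V_0\otimes M\to M),\qquad V=V_0\oplus V_1,
\]
and let $A\subset\tilde A$ be the subalgebra generated by $V$. This
defines a non-degenerate scheme $Z\subset\A^n$, where $n+1=\dim V$. It
meets $\A^m=\{V_1=0\}$ in the reduced scheme $Z_0$. We claim that
\[
\Delta_Z=X,\qquad N_Z=0.
\]

For $\mu\in M$, put $\Phi_\mu(h)=h\cdot(1\otimes\mu)-1\otimes h\mu$. This
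map vanishes at $1$ and its defect has values in $V_1$, so
$\Phi_\mu\in Q$. Comparing defects on $V_0$ shows that
$\mu\mapsto\Phi_\mu$ induces an injective $S$-linear map $M\to K^*$.

To see that it is onto, take $\Phi\in Q$. The components of $\Phi_{|R}$
in a basis of $\kk\oplus M$ are quasi-linear for $Z_0$. After subtracting
an $S$-linear map $S\to\tilde A$, we may thus assume
$\Phi(R)\subset\kk\oplus(1\otimes M)$. On the ideal $(V_1)$, the values
of the component of $\Phi$ in $A_0$ multiply $V_0$ into itself, so they
are constant too. We remove this component by subtracting an element of
$Q_0$. Now each $c\in\Phi((V_1))$ satisfies $V_0c\subset V_1$, hence
$c\in V_1\cap(1\otimes M)=0$. Quasi-linearity then forces
$\Phi(h)=-1\otimes h\mu$ for some $\mu$, which has the same defect as
$\Phi_\mu$. So $K^*\cong M$ and $\Delta_Z\cap\A^n=X$.

Next let $y$ be at infinity, so that $1\in V_y$, and suppose that the
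minors of $g:V_y\to V$ vanish on $Z$. Then $g$ is multiplication by
$g(1)\in V$. The space $V_y$ contains a non-constant element of $V_0$,
and $Z_0$ lies on no quadric. So $g(1)$ has constant components and lies
in $\kk$. Hence $y\notin\Delta_Z$. Finally, if $I\mu=0$ then
$\Phi_\mu(I)=0$, so $N_Z=0$ by Proposition \ref{sequence}.

Take $X$ non-reduced and $\kk$ of characteristic zero. Then $Z$ is
Torelli and is determined by $\sF_Z$. It is not scheme-theoretically
Torelli, because $X\not\subset Z$.
\end{eg}

\end{document}
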